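# A short proof of the Guillarmou–Moroianu theorem on the Chern–Simons line bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a geometrically finite hyperbolic 3-manifold without rank-one cusps. Guillarmou and Moroianu showed that $\exp(\frac1\pi\mathrm{Vol}_R+2\pi i\,\mathrm{CS})$ is a holomorphic section of a Hermitian line bundle on Teichmüller space with curvature $\frac{i}{8\pi}\omega_{\rm WP}$, and they computed its covariant derivative. We give a short proof of their theorem in full, for the same bundle and connection, with rank-two cusps included. In a radially parallel frame, the flat $\mathrm{PSL}_2(\mathbb C)$ connection on the level surfaces of an end is a Laurent polynomial with at most three terms. The main step is to read off one constant coefficient.

## 1. The theorem

### 1.1 Setting

We use the setting of [GM]. Let $(X,g)$ be an oriented geometrically finite hyperbolic 3-manifold without rank-one cusps. Let $M$ be its conformal boundary, with all components of genus at least 2. Then $X$ is the interior of a compact manifold $\overline X$ with boundary $\Sigma=M\sqcup N$, where $N$ consists of one torus for each cusp. On a collar $(0,x_0)\times\Sigma$ the metric has the normal form [FG, KS]

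$$
g=\frac{dx^2+h\big((1+\tfrac{x^2}2A)\,\cdot\,,(1+\tfrac{x^2}2A)\,\cdot\,\big)}{x^2}\ \text{ over }M,
\qquad g=\frac{dx^2}{x^2}+x^2h\ \text{ over }N. \tag{1}
$$

Here $h$ is hyperbolic on $M$ and flat on $N$. The endomorphism $A$ equals $\frac12+A_0$, where $A_0$ is *TT*: symmetric, trace-free and divergence-free. The metric determines $x$ near $M$, and determines it up to a constant factor on each cusp.

Orient $\Sigma$ so that $\partial_x$ followed by a positive frame of $\Sigma$ is positive. Stokes' formula then reads $\int_{x>\varepsilon}d\gamma=-\int_{x=\varepsilon}\gamma$. Let $J$ be the rotation by $\pi/2$ on $T\Sigma$. We identify symmetric 2-tensors with endomorphisms using $h$.

Let $\mathcal T$ be the Teichmüller space of $M$. Its tangent vectors at $h$ are the TT tensors, and a variation $\dot h$ of hyperbolic metrics represents its $L^2$ projection onto them. The complex structure is $K\mapsto JK$, and

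$$
\langle K_1,K_2\rangle_{\rm WP}=\int_M\operatorname{tr}(K_1K_2)\,\mathrm{dvol}_h,\qquad \omega_{\rm WP}=\langle J\,\cdot\,,\cdot\,\rangle_{\rm WP}.
$$

Put $\mathcal T_X=\mathcal T/\mathrm{Mod}_X$, where $\mathrm{Mod}_X$ consists of the mapping classes that extend to diffeomorphisms of $\overline X$ homotopic to the identity.

A *family* will mean a smooth family of hyperbolic metrics on $X$ having the form (1) on one fixed collar. (Smoothly varying collars can be made fixed by an isotopy.) As in [GM], the statement presupposes the classical deformation theory of Kleinian groups [Ma, Theorem 3.1]:

- $\mathrm{Mod}_X$ acts freely and properly discontinuously on $\mathcal T$.
- Every point of $\mathcal T$ is the conformal boundary of a quasiconformal deformation of $g$. Locally on $\mathcal T$ these metrics can be chosen in a family.
- Two such metrics over the same point of $\mathcal T_X$ are isometric, by a map homotopic to the identity.

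Thus $\sigma=\langle A_0,\cdot\,\rangle_{\rm WP}$ is a 1-form on $\mathcal T_X$. Its $(1,0)$ part is

$$
\sigma^{1,0}(\dot h)=\tfrac12\int_M\operatorname{tr}\big(\dot h\,(1+iJ)A_0\big)\,\mathrm{dvol}_h. \tag{2}
$$

This holds for every variation $\dot h$, because $A_0$ and $JA_0$ are TT. Let $\mathcal H\subset T^*\mathcal T_X$ be the graph of $\sigma$. The Liouville form $\mu$ and its $(1,0)$ part restrict on $\mathcal H\cong\mathcal T_X$ to $\sigma$ and $\sigma^{1,0}$.

An oriented orthonormal frame $S$ on $X$ is *admissible* if $x^{-1}S$ is smooth up to $M$ with $[\partial_x,x^{-1}S]|_M=0$, and $S$ is parallel along the $x$-lines near $N$. Let $\omega$ be the Levi-Civita form in such a frame. Let FP denote the constant term of an expansion as $\varepsilon\to0$. Define

$$
\mathrm{Vol}_R=\mathrm{FP}\int_{x>\varepsilon}\mathrm{dvol}_g,\qquad
\mathrm{CS}(g,S)=-\frac1{16\pi^2}\,\mathrm{FP}\int_{x>\varepsilon}\operatorname{Tr}\big(\omega\wedge d\omega+\tfrac23\omega^3\big).
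$$

The $\mathrm{PSL}_2(\mathbb C)$ invariant $\mathrm{CS}^{\mathbb C}(g,S)$ is defined by the same formula with $\omega$ replaced by $\theta=\omega+iT$, where $T_VW=-V\times W$. We shall see that these integrals converge in the cusps, so it is harmless to truncate the cusps as well.

Finally, let $\rho>0$ be a smooth function equal to $x$ near $M$ and to $1$ near $N$.

### 1.2 Statement

The definitions of the Chern–Simons line bundle $\mathcal L$ and of its connection $\nabla$ are recalled in §4.

**Theorem** (Guillarmou–Moroianu).

**(a)** *For every admissible frame, $\mathrm{CS}(g,S)=\mathrm{CS}(\rho^2g,\rho^{-1}S)$ and*
$$\mathrm{CS}^{\mathbb C}(g,S)=\mathrm{CS}(g,S)-\tfrac{i}{2\pi^2}\mathrm{Vol}_R.$$

**(b)** *$\mathcal L$ is a holomorphic Hermitian line bundle on $\mathcal T$, with Chern connection $\nabla$ and curvature $\frac i{8\pi}\omega_{\rm WP}$. All these structures descend to $\mathcal T_X$, and $e^{2\pi i\,\mathrm{CS}}$ is a global section.*

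**(c)** *The section $s=e^{2\pi i\,\mathrm{CS}^{\mathbb C}}=e^{\frac1\pi\mathrm{Vol}_R+2\pi i\,\mathrm{CS}}$ is holomorphic, and*
$$\nabla s=-\tfrac1{2\pi}\,\sigma^{1,0}\otimes s. \tag{3}$$
*Equivalently, $s$ is parallel along $\mathcal H$ for the connection $\nabla+\frac1{2\pi}\mu^{1,0}$.*

**(d)** *$d\,\mathrm{Vol}_R=-\frac14\sigma$, the submanifold $\mathcal H$ is Lagrangian, and $\bar\partial\partial\,\mathrm{Vol}_R=\frac i{16}\omega_{\rm WP}$.*

These are Proposition 1, Theorems 2 and 3, and Corollary 4 of [GM], numbered as in the arXiv version of February 2011. Their Theorem 5, on Schottky space, follows in §7.

*Normalizations.* That version is inconsistent about three constants.

- We take the sign of $T$ from its §3.
- We take the coefficient $\frac1{2\pi}$ from its §9. The value $\frac2\pi$ in its introduction is incompatible with (d).
- Its version of (a) has an additional multiple of $\chi(M)$, with different coefficients in §1 and §6. Our computation gives coefficient zero. Such a term would only multiply $s$ by a constant.

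### 1.3 Previous proofs, and what is new

The Kähler potential property goes back to Zograf–Takhtajan [ZT], Krasnov [K1] and Takhtajan–Teo [TT], for Schottky, quasi-Fuchsian and certain other Kleinian groups. Krasnov and Schlenker [KS] derived the variation of $\mathrm{Vol}_R$ from the Schläfli formula. The finite-volume analogue of the formula for $\mathrm{CS}^{\mathbb C}$ in (a) is due to Yoshida [Y].

The only proof of the full theorem that I know is that of [GM]. Among later works:

- McIntyre and Park [MP] treat Schottky manifolds using singular framings.
- Lee [L] proves an analogue of the formula for $\mathrm{CS}^{\mathbb C}$ in (a), for convex co-compact manifolds.
- Eriksson, Freixas i Montplet and Wentworth [EFW] recover results of [GM] in the convex co-compact case, within a general theory of intersection bundles on moduli spaces of flat connections.

In [GM], the variation of $\mathrm{CS}^{\mathbb C}$ is split into seven boundary terms. The nontrivial ones are evaluated by expanding the curvature tensors of two four-dimensional metrics. The curvature of $\mathcal L$ is computed separately, as a fibre integral of a Pontryagin form, and cusps are treated in an appendix.

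What is new here is the proof, which has three steps.

1. We write the connection of [GM] by a formula valid in every family of radial frames. This formula is the boundary term that a *Fuchsian* end ($A_0=0$) contributes to the variation of $\mathrm{CS}^{\mathbb C}$.
2. The true boundary term differs from the Fuchsian one, pointwise, by one trace of $2\times2$ matrices. This gives (3), for the volume and the Chern–Simons invariant at once.
3. Equation (3) supplies the gauge invariance of $\nabla$, its descent and the holomorphic structure. The curvature is obtained by differentiating the formula of step 1.

No curvature tensor is expanded, and funnels and cusps are handled together. Beyond §1.1 we use only textbook differential geometry. We use no result of [GM], no Schläfli formula, and no prior theorem on the Weil–Petersson form.

Several ingredients are known. The cocycle construction of $\mathcal L$ comes from [RSW, F]. The connection $\omega-ie$ and its explicit radial dependence are familiar in three-dimensional gravity [W, B, RS, K2]. Radially parallel frames are used in [L]. Step 1 is suggested by Goldman's description of $\omega_{\rm WP}$ through flat Fuchsian connections [Go].

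## 2. Vector notation

Identify $v\in\mathbb C^3$ with the skew matrix of $w\mapsto v\times w$, so that $\operatorname{Tr}(vw)=-2\,v\cdot w$. Dot and cross products are complex bilinear. On vector-valued forms they are combined with the wedge product, so for 1-forms

$$v\cdot w=-w\cdot v,\qquad v\times w=w\times v.$$

For a connection form $\vartheta$, put

$$
F(\vartheta)=d\vartheta+\tfrac12\vartheta\times\vartheta,\qquad
\mathrm{cs}(\vartheta)=\vartheta\cdot d\vartheta+\tfrac13\vartheta\cdot(\vartheta\times\vartheta).
$$

Then $8\pi^2\,\mathrm{CS}$ and $8\pi^2\,\mathrm{CS}^{\mathbb C}$ are the finite parts of the integrals of $\mathrm{cs}(\omega)$ and $\mathrm{cs}(\theta)$. Differentiating along a path of connections gives

$$
\partial_t\,\mathrm{cs}(\vartheta)=d(\dot\vartheta\cdot\vartheta)+2\,\dot\vartheta\cdot F(\vartheta). \tag{4}
$$

Under a change of frame $S\mapsto Sa$, with $a:X\to\mathrm{SO}(3)$ and $\xi=da\,a^{-1}$, the usual gauge formula reads

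$$
\mathrm{cs}(a^{-1}\vartheta a+a^{-1}da)=\mathrm{cs}(\vartheta)+d(\vartheta\cdot\xi)-\xi_1\wedge\xi_2\wedge\xi_3. \tag{5}
$$

The form $\xi_1\wedge\xi_2\wedge\xi_3$ is the pull-back by $a$ of a volume form on $\mathrm{SO}(3)$ of total volume $8\pi^2$. Its integral therefore lies in $8\pi^2\mathbb Z$ whenever $a$ is smooth on $\overline X$ and $a|_\Sigma=1$.

Let $e\in\Omega^1(X;\mathbb R^3)$ be the coframe dual to $S$, so that $\theta=\omega-ie$. The Levi-Civita form is the unique solution of $de+\omega\times e=0$. Sectional curvature $-1$ means $F(\omega)=\frac12e\times e$. Hence

$$
F(\omega-ite)=\tfrac12(1-t^2)\,e\times e. \tag{6}
$$

In particular, $\theta$ is flat.

## 3. Radial frames

A *boundary frame* is a pair $(n,\eta)$, where $n:\Sigma\to S^2\subset\mathbb R^3$ and $\eta:T\Sigma\to n^\perp$ is an isometry with $n\times\eta=\eta J$. Equivalently, $n\,dx+\eta$ is an oriented orthonormal coframe for the product metric $dx^2+h$.

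For complex endomorphisms $B,C$ of $T\Sigma$, evaluation on an orthonormal pair $(Y,JY)$ gives

$$
\eta B\cdot\eta C=\operatorname{tr}(B^{\mathsf T}CJ)\,\mathrm{dvol}_h. \tag{7}
$$

Let $\alpha\in\Omega^1(\Sigma;\mathbb R^3)$ be the Levi-Civita form of the product metric in the coframe $n\,dx+\eta$. Write $D=d+\alpha\times{}$. Since the metric is a product,

$$Dn=0,\qquad D(\eta B)=\eta(d^\nabla B).$$

For symmetric $B$ on a surface, the Codazzi equation $d^\nabla B=0$ is equivalent to $\operatorname{div}B=d\operatorname{tr}B$. Thus $D(\eta B)=0$ when $B$ is parallel or TT. In particular, $D\eta=0$ and $D(\eta A)=0$.

Call an oriented orthonormal frame on $X$ *radial* if it is parallel along the $x$-lines near $\Sigma$.

**Lemma 1.** *Near $\Sigma$, the coframes of radial frames and their Levi-Civita forms are*
$$
e=n\frac{dx}x+p+q,\qquad \omega=\alpha+n\times(q-p), \tag{8}
$$
*where $(n,\eta)$ is a boundary frame and*
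$$
(p,q)=(x^{-1}\eta,\ \tfrac x2\,\eta A)\ \text{ over }M,\qquad (p,q)=(0,\ x\eta)\ \text{ over }N.
$$

*Proof.* By (1), $e$ is an oriented orthonormal coframe. Put $w=q-p$. The identities for $D$ give $De=\frac{dx}x\wedge w$. Since $A$ is symmetric, (7) gives $p\cdot q=0$, and so $w\cdot e=0$. Therefore

$$
(n\times w)\times e=w\wedge(n\cdot e)-n\,(w\cdot e)=w\wedge\frac{dx}x.
$$

Adding the two equations gives $de+\omega\times e=0$, so $\omega$ is the Levi-Civita form. It has no $dx$ component, so the frame is radial. Any other radial frame differs locally from this one by a rotation independent of $x$, and hence has the same form. ∎

Radial frames exist, because $X$ is parallelizable and any frame can be modified in the collar. A smooth family of boundary frames that extends to $X$ for one parameter value extends for all nearby values, by interpolation in the collar. Families of radial frames will always be radial on a common collar.

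By (8), all our integrands in radial frames are Laurent polynomials in $x$ on the collar. Their truncated integrals are finite combinations of powers of $\varepsilon$ and $\log\varepsilon$, with coefficients smooth in any parameters. So FP commutes with differentiation in a family.

For a 2-form $\gamma$ of this type, let $[\gamma]_0$ be the coefficient of $x^0$ in its restriction to the level surfaces of $x$. Stokes' formula becomes

$$
\mathrm{FP}\int_{x>\varepsilon}d\gamma=-\int_\Sigma[\gamma]_0. \tag{9}
$$

**Reduction to radial frames.** By (8), radial frames are admissible. Conversely, every admissible frame is of the form $Sa$, where $S$ is radial, $a=1+O(x^2)$ near $M$, and $a=1$ near $N$. On $\{x=\varepsilon\}$ the connection forms are $O(\varepsilon^{-1})$ and $\xi=O(\varepsilon^2)$, so the boundary term from (5) tends to zero. Passing from $S$ to $Sa$ therefore changes the three Chern–Simons invariants in (a) by one and the same integer. From now on we use only radial frames.

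**Proof of (a).** Integrate (4) along $\omega-ite$ for $0\le t\le1$. Using (6), $e\cdot e=0$ and $e\cdot(e\times e)=6\,\mathrm{dvol}_g$, we get

$$
\mathrm{cs}(\theta)=\mathrm{cs}(\omega)-4i\,\mathrm{dvol}_g-i\,d(e\cdot\omega).
$$

By (8), $[e\cdot\omega]_0=p\cdot(n\times q)-q\cdot(n\times p)$. This vanishes because $p\times q=q\times p$. Now (9) gives the formula for $\mathrm{CS}^{\mathbb C}$.

Near $N$, the forms $\mathrm{cs}(\omega)$ and $\mathrm{dvol}_g$ are smooth up to $x=0$, and $e\cdot\omega$ is $O(x)$ on level surfaces. So all three integrals converge in the cusps, and they do not depend on the normalization of $x$ there.

For the conformal invariance, write $d\log\rho=v\cdot e$ with $v:X\to\mathbb R^3$, and put $\gamma=v\times e$. Since $\gamma\times e=-d\log\rho\wedge e$, the coframe $\rho^te$ has Levi-Civita form $\omega+t\gamma$. Its curvature $F_t$ satisfies the Bianchi identity $e\times F_t=0$, so $\gamma\cdot F_t=0$. By (4),

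$$\mathrm{cs}(\omega+\gamma)-\mathrm{cs}(\omega)=d(\gamma\cdot\omega).$$

Near $N$ we have $\gamma=0$. Near $M$ we have $v=n$, so $[\gamma\cdot\omega]_0=(p+q)\cdot(q-p)=0$. Apply (9). ∎

## 4. The line bundle and its connection

Two radial frames $S$ and $Sa$ differ by a map $a$ that is independent of $x$ near $\Sigma$. Put

$$
c(S,a)=\exp\Big(-\frac i{4\pi}\Big(\int_\Sigma\alpha\cdot\xi+\int_X\xi_1\wedge\xi_2\wedge\xi_3\Big)\Big)\in U(1),
$$

$$
\mathcal L_g=\big\{f:\{\text{radial frames}\}\to\mathbb C\ :\ f(Sa)=c(S,a)f(S)\big\}.
$$

By the integrality noted after (5), $c$ and $f$ depend only on boundary values. So $\mathcal L_g$ is the line of [GM, §§7.2–7.3 and Appendix], written in vector notation.

By (8), the coefficient of $x^0$ in both $\omega$ and $\theta$ on level surfaces is $\alpha$. Hence (5) and (9) show that

$$e^{2\pi i\,\mathrm{CS}(g,\cdot)}\in\mathcal L_g,\qquad s_g=e^{2\pi i\,\mathrm{CS}^{\mathbb C}(g,\cdot)}\in\mathcal L_g.$$

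In particular $\mathcal L_g\neq0$. An element is determined by its value on one frame, so $\mathcal L_g$ is a line. It has the Hermitian norm $|f|=|f(S)|$, and (a) gives

$$
|s_g|=e^{\mathrm{Vol}_R/\pi}. \tag{10}
$$

Over a family of metrics, a smooth family of radial frames $S$ gives a unitary trivialization $f\mapsto f(S)$. The transition functions $c$ are smooth. In such a trivialization define

$$
\nabla=d+\frac i{4\pi}\beta,\qquad
\beta(\partial_t)=\int_\Sigma\dot\alpha\cdot\alpha-\int_M\dot\eta\cdot\eta. \tag{11}
$$

The 1-form $\beta$ is real, so $\nabla$ is Hermitian. We shall see in §6 that $\nabla$ does not depend on the frames.

In [GM, §7.6] the connection is defined by the first integral alone, using frames that are parallel in $t$. On the boundary this means parallel for $dt^2+dx^2+h_t$, that is, $\dot n=0$ and $\dot\eta=\frac12\eta\dot h$. For these frames $\dot\eta\cdot\eta=0$ by (7). Thus (11) is the connection of [GM].

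## 5. The variation formula

**Proposition 2.** *For every family of metrics and radial frames,*
$$
8\pi^2\,\partial_t\mathrm{CS}^{\mathbb C}=-\beta(\partial_t)+2i\,\sigma^{1,0}(\dot h).
$$

*Proof.* Since $\theta$ is flat, (4) and (9) give

$$
8\pi^2\,\partial_t\mathrm{CS}^{\mathbb C}=-\int_\Sigma[\dot\theta\cdot\theta]_0. \tag{12}
$$

Put $\phi=\eta-i\,n\times\eta=\eta(1-iJ)$, and on $M$ put $\kappa=\bar\phi A_0$. By (8), the restriction of $\theta=\omega-ie$ to a level surface is

$$
\alpha-i\big(x^{-1}\phi+\tfrac x4\bar\phi+\tfrac x2\kappa\big)\ \text{ over }M,\qquad
\alpha-ix\bar\phi\ \text{ over }N.
$$

Over $N$ we get $[\dot\theta\cdot\theta]_0=\dot\alpha\cdot\alpha$. Over $M$ we get

$$
[\dot\theta\cdot\theta]_0=\dot\alpha\cdot\alpha-\tfrac12\operatorname{Re}(\dot\phi\cdot\bar\phi)-\tfrac12(\dot\phi\cdot\kappa+\dot\kappa\cdot\phi). \tag{13}
$$

To evaluate the last two terms, note that (7) and $(1+iJ)^2=2(1+iJ)$ give

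$$\phi B\cdot\bar\phi C=2\operatorname{tr}\big(B^{\mathsf T}(1+iJ)CJ\big)\,\mathrm{dvol}_h.$$

Since $A_0$ is symmetric and anticommutes with $J$, the endomorphism $(1+iJ)A_0$ is symmetric and trace-free, and $(1+iJ)A_0J=i(1+iJ)A_0$. Taking $C=1$ and $C=A_0$, we obtain for every real $B$

$$
\operatorname{Re}(\phi B\cdot\bar\phi)=2\,\eta B\cdot\eta,\qquad
\phi B\cdot\kappa=i\operatorname{tr}\big((B+B^{\mathsf T})(1+iJ)A_0\big)\,\mathrm{dvol}_h. \tag{14}
$$

With $B=1$, the second identity says that $\phi\cdot\kappa=0$ for all $t$. Differentiating it gives $\dot\kappa\cdot\phi=\dot\phi\cdot\kappa$.

Now define $B$ by $\dot\eta\equiv\eta B$ modulo multiples of $n$. Since $\eta$ is an isometry for each $t$, we have $B+B^{\mathsf T}=\dot h$. Since $\dot n\times\eta$ is a multiple of $n$, we also have $\dot\phi\equiv\phi B$. Multiples of $n$ are orthogonal to $\eta$, $\bar\phi$ and $\kappa$, so (13) and (14) give

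$$
[\dot\theta\cdot\theta]_0=\dot\alpha\cdot\alpha-\dot\eta\cdot\eta-i\operatorname{tr}\big(\dot h\,(1+iJ)A_0\big)\,\mathrm{dvol}_h\quad\text{over }M.
$$

Insert this in (12), and compare with (11) and (2). ∎

## 6. Proof of (b), (c) and (d)

**The covariant derivative.** Multiplied by $\frac i{4\pi}$, Proposition 2 says

$$d\log s(S)+\tfrac i{4\pi}\beta=-\tfrac1{2\pi}\sigma^{1,0}.$$

This is (3), over any family. The section $s$ never vanishes, so (3) determines $\nabla$. Since (3) does not mention the frames, $\nabla$ is independent of them.

**Descent.** Suppose that $g$ and $g'$ lie over the same point of $\mathcal T$, or of $\mathcal T_X$. An isometry between them as in §1.1 carries radial frames to radial frames. It therefore induces a unitary map $\mathcal L_g\to\mathcal L_{g'}$, and this map sends $s_g$ to $s_{g'}$. As $s_g\ne0$, the map does not depend on the isometry.

The section $s$ is smooth over each local family. These identifications therefore glue the lines $\mathcal L_g$ into a smooth Hermitian line bundle $\mathcal L$, on $\mathcal T$ and on $\mathcal T_X$. It has the global sections $s$ and $e^{2\pi i\,\mathrm{CS}}=s/|s|$.

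Since $\sigma^{1,0}$ is a form on $\mathcal T_X$, equation (3) shows that the connections glue as well. It also shows that, over any family, (11) is the pull-back of the glued connection.

**The holomorphic structure.** By (3), $\nabla^{0,1}s=0$. Thus $\nabla^{0,1}$ is the $\bar\partial$-operator of the holomorphic structure for which $s$ is a holomorphic trivialization. Being Hermitian, $\nabla$ is the Chern connection. This proves (c), and all of (b) except the curvature.

**The curvature.** Fix a metric $g$ and TT tensors $K_1,K_2$ on $M$. Choose a family $g_u$, with $u=(u_1,u_2)$ and $g_0=g$, whose tangent vectors in $\mathcal T$ at $u=0$ are $K_1$ and $K_2$.

A variation of hyperbolic metrics on $M$ is a TT tensor plus a Lie derivative. A variation of flat metrics on $N$ is a parallel tensor plus a Lie derivative. Remove the Lie derivatives by pulling back $g_u$ by isotopies of $\Sigma$, extended to $X$ so as to be independent of $x$ on the collar. Then, at $u=0$, the tensor $\partial_jh$ equals $K_j$ on $M$ and is parallel on $N$.

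Let $(n,\eta)$ be the boundary frame of a radial frame for $g$. Write $h_u=h(G_u\,\cdot\,,\cdot\,)$, and use radial frames with boundary frames $(n,\eta\,G_u^{1/2})$. At $u=0$ we then have

$$\partial_jn=0,\qquad \partial_j\eta=\tfrac12\,\eta\,\partial_jh,\qquad D(\partial_j\eta)=0.$$

Differentiating $Dn=0$ and $D\eta=0$ now gives $\partial_j\alpha\times n=0$ and $\partial_j\alpha\times\eta=0$. The first equation says that $\partial_j\alpha=n\lambda$ for a scalar 1-form $\lambda$. The second says that $\lambda\wedge\eta J=0$, which forces $\lambda=0$. So $\partial_j\alpha=0$ at $u=0$.

By (11) and (7),

$$
\begin{aligned}
d\beta(\partial_1,\partial_2)
&=-2\int_\Sigma\partial_1\alpha\cdot\partial_2\alpha+2\int_M\partial_1\eta\cdot\partial_2\eta\\
&=\tfrac12\int_M\operatorname{tr}(K_1K_2J)\,\mathrm{dvol}_h
=\tfrac12\,\omega_{\rm WP}(K_1,K_2).
\end{aligned}
$$

The curvature of $\nabla$ is therefore $\frac i{4\pi}d\beta=\frac i{8\pi}\omega_{\rm WP}$. This completes (b).

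**The consequences.** Since $\nabla$ is Hermitian, (3) gives $d\log|s|=-\frac1{4\pi}\sigma$. By (10) this says $d\,\mathrm{Vol}_R=-\frac14\sigma$. So $\mathcal H$ is the graph of an exact form, and is Lagrangian.

Equation (3) now reads $\nabla s=\frac2\pi\,\partial\,\mathrm{Vol}_R\otimes s$. The curvature is thus $\frac2\pi\bar\partial\partial\,\mathrm{Vol}_R$, and comparison with (b) gives $\bar\partial\partial\,\mathrm{Vol}_R=\frac i{16}\omega_{\rm WP}$. This proves (d), and the theorem. ∎

## 7. The Schottky case

For completeness we deduce Theorem 5 of [GM] from Zograf's formula, as is done there.

Let $X$ be a Schottky manifold, so that $\mathcal T_X$ is Schottky space. The determinant line bundle $\det\partial$ has a holomorphic frame $\varphi$, the wedge product of the normalized abelian differentials. Its Quillen norm is given by $\|\varphi\|_Q^2=\det\operatorname{Im}\tau/\det{}'\Delta_h$, where $\tau$ is the period matrix.

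Zograf's formula [Z, MT], with the Liouville action expressed through $\mathrm{Vol}_R$ by [K1], states that

$$
\frac{\det{}'\Delta_h}{\det\operatorname{Im}\tau}=c_0\,e^{\mathrm{Vol}_R/(3\pi)}\,|Z|^2.
$$

Here $c_0>0$ depends only on the genus, and $Z$ is a holomorphic function on Schottky space. Where the product converges absolutely, $Z=\prod_{\{\gamma\}}\prod_{m\ge1}(1-q_\gamma^m)$. The first product runs over the primitive conjugacy classes of the Schottky group, and $q_\gamma$ is the multiplier of $\gamma$.

**Corollary.** *The map $(\sqrt{c_0}\,Z\varphi)^{\otimes6}\mapsto s^{-1}$ is an isometric isomorphism of holomorphic Hermitian line bundles $(\det\partial)^{\otimes6}\to\mathcal L^{-1}$.*

*Proof.* Both sections are holomorphic. By Zograf's formula and (10), both have norm $e^{-\mathrm{Vol}_R/\pi}$, and in particular they vanish nowhere. ∎
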